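\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tp}{{\theta^\dagger}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Parameter Inference for Degenerate Diffusion Processes\\ Observed at Arbitrary Times}
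\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider ergodic hypo-elliptic diffusions in which noise passes from a rough component through any number of smooth layers. The available central limit theorems for such models need equidistant observations, with a step that decays polynomially in the sample size. We remove both requirements. With gaps $\Delta_i$ between observations, the information about the drift of the $k$-th layer is of order $\sum_i\Delta_i^{1-2k}$. It may be carried by a few very short gaps and remain random in the limit. We construct an estimator that is asymptotically normal after studentisation whenever the normalised information does not degenerate. Under a moment bound at nearby parameters it is also locally asymptotically minimax. An example shows that, when the information degenerates, no estimator need admit a locally uniform result of this kind. For the highly degenerate class of Iguchi, Beskos and Graham, Poisson sampling with mean gap $h$ raises the rates $\sqrt{n/h^3}$ and $\sqrt{n/h}$ of the two smooth layers to $(n/h)^{3/2}$ and $\sqrt{n\log n/h}$. The first limit is then a Gaussian mixture with a stable mixing law.
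\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the estimation of a hypo-elliptic diffusion from observations that need not be equally spaced. For an elliptic diffusion, the spacing of high-frequency data does not affect the rates: the drift is learnt at the square root of the time span, and the diffusion coefficient at the square root of the sample size. Degenerate diffusions behave differently. A short gap says much more about the drift of a smooth component than a long one, so the sampling design determines both the rates and the type of the limit law.

\subsection{Classes of Diffusion Models}

Let $B$ be a $d$-dimensional Brownian motion, and split the state into layers $X=(X^0,\dots,X^m)\in\R^{N_0}\times\dots\times\R^{N_m}=\R^N$. We study the stochastic differential equation (SDE)
\begin{equation}\label{eq:model}
\begin{aligned}
dX^0_t&=b_0(X_t,\theta)\,dt+V(X_t,\sigma)\,dB_t,\\
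dX^k_t&=b_k(X^{k-1}_t,\dots,X^m_t,\theta)\,dt,\qquad 1\le k\le m,
\end{aligned}
\end{equation}
with deterministic $X_0$. The parameter $\theta=(\beta_0,\dots,\beta_m,\sigma)$ lies in a compact set $\Theta$, and its true value $\tp$ is an interior point. The drift $b_k$ depends on $\theta$ only through $(\beta_k,\dots,\beta_m)$. Some blocks of $\theta$ may be empty. It is part of the model that solutions do not explode, whatever the parameter and the starting point.

The case $m=1$ contains the class (Hypo-I) of Iguchi, Beskos and Graham \cite{IBG}. The case $m=2$ contains their highly degenerate class (Hypo-II); our indices $2,1,0$ correspond to their $S_1,S_2,R$.

\subsection{A Motivating Example}

Consider the quasi-Markovian generalised Langevin equation
\begin{equation}\label{eq:gle}
dq_t=\kappa p_t\,dt,\qquad dp_t=(-U'(q_t)+\lambda s_t)\,dt,\qquad ds_t=-(\lambda p_t+\alpha s_t)\,dt+\sigma\,dB_t .
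\end{equation}
Here $m=2$ and $(\beta_2,\beta_1,\beta_0)=(\kappa,\lambda,\alpha)$. Two observations at distance $\Delta$ determine the inverse mass $\kappa$ up to an error of order $\Delta^{3/2}$. With $n$ equal gaps of length $h$, the error is of order $h^{3/2}n^{-1/2}$. If instead the gaps are independent exponential variables with mean $h$, the shortest one has length of order $h/n$. That gap alone gives the much smaller error $(h/n)^{3/2}$. The information then obeys no law of large numbers and the score violates Lindeberg's condition, so the usual proofs of asymptotic normality do not apply.

\subsection{Related Works and Objectives}

For $m=1$ and a constant step $\Delta_n$, asymptotically normal estimators were obtained in \cite{DS,GY} under the design condition $n\Delta_n^2\to0$. Our starting point is the main theorem of \cite{IBG}, which treats $m=2$ under the same condition. The strongest extension known to us is due to Iguchi and Beskos \cite{IB}. Following Kessler \cite{Kes}, they allow $n\Delta_n^p\to0$ for any fixed $p$, when $m\le2$. Adaptive estimators under such a condition are studied in \cite{QLA}. All these works use equidistant data.

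Non-equidistant and random sampling of elliptic diffusions is treated in \cite{GJ,AM}. Efficiency bounds for ergodic elliptic diffusions are due to Gobet \cite{Gob}; see \cite{Ngu} for a recent proof by density expansions. Fukasawa and Ogihara \cite{FO} prove local asymptotic mixed normality for degenerate diffusions on a fixed time interval.

Our contributions are as follows; see also Table~\ref{tab}.
\begin{itemize}
\item[(i)] For any $m$ and any observation times independent of the process, we construct an estimator and prove a studentised central limit theorem (Theorem~\ref{thm:clt}). We ask that the short gaps have total length tending to infinity and that the normalised information does not degenerate. No relation between the gaps and the sample size is imposed, and the conditions on the model are those of \cite{IBG}.
\item[(ii)] Under one further moment condition, we prove local asymptotic mixed normality and show that the estimator attains the minimax bound (Theorem~\ref{thm:lamn}).
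\item[(iii)] For Poisson sampling we find the rates and the limit law (Corollary~\ref{cor:poisson}). The faster rates in the smooth layers persist when the mean gap does not tend to zero.
\item[(iv)] We give conditions on the design that ensure non-degeneracy (Proposition~\ref{prop:design}). We also show that without non-degeneracy, a locally uniform studentised limit theorem can fail for every estimator (Proposition~\ref{prop:counter}).
\end{itemize}

\begin{table}[h]
\centering
\caption{Central limit theorems for ergodic hypo-elliptic SDEs with complete observations.}\label{tab}
\begin{tabular}{lllll}
\toprule
Work & Layers & Times & Step-size condition & Rate for $\beta_k$\\
\midrule
\cite{DS,GY} & $m=1$ & equidistant & $n\Delta_n^2\to0$ & $(n\Delta_n^{1-2k})^{1/2}$\\
\cite{IBG} & $m=2$ & equidistant & $n\Delta_n^2\to0$ & $(n\Delta_n^{1-2k})^{1/2}$\\
\cite{IB} & $m\le2$ & equidistant & $n\Delta_n^p\to0$ for some $p$ & $(n\Delta_n^{1-2k})^{1/2}$\\
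This paper & any $m$ & arbitrary & none & $(\sum_i\Delta_i^{1-2k})^{1/2}$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:hypo} specifies the class of SDEs, and Section~\ref{sec:scheme} describes its Gaussian discretisation. Section~\ref{sec:main} contains the estimator, the main results and two case studies. Section~\ref{sec:end} concludes. The proofs are in the Appendix.

\medskip
\noindent\textbf{Notation.}
We write $b=(b_0,\dots,b_m)$ and $a=VV^\top$, and $\partial_k$ is the gradient in the $k$-th layer. The generator is $\cL=\cL_\theta=b\cdot\nabla+\frac12a:\partial_0^2$, and $P^\theta_t$ is the semigroup. The letter $w$ denotes a function $C(1+|x|)^q$, whose constants do not depend on $\theta$ and may change from line to line. An omitted parameter is $\tp$. Convergence in law is written $\Rightarrow$, and $Z$ is a standard normal vector independent of everything else.

\section{Hypo-Elliptic SDEs}\label{sec:hypo}

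Let $J_k$ be the $N_k\times N_{k-1}$ Jacobian of $b_k$ with respect to $x^{k-1}$, and put
\[
J_{k,l}=J_kJ_{k-1}\cdots J_{l+1}\quad(l<k),\qquad J_{k,k}=I,\qquad a_k=J_{k,0}\,a\,J_{k,0}^\top .
\]
\begin{itemize}
\item[(C1)] $a_k(x,\theta)\ge w(x)^{-1}I$ for $0\le k\le m$ and all $(x,\theta)$.
\item[(C2)] The functions $b$ and $V$ are smooth in $x$. They and their $x$-derivatives are three times differentiable in $\theta$ on a neighbourhood of $\Theta$. All these derivatives have polynomial growth in $x$, uniformly in $\theta$.
\end{itemize}
Together these conditions give $J_kJ_k^\top\ge w^{-1}I$ and the weak H\"ormander condition, so the transition laws have densities $p^\theta_t(x,y)$. The uniform H\"ormander condition of \cite{IBG}, tested on vectors supported in one layer, gives $a_k\ge cI$. It therefore implies (C1). For \eqref{eq:gle} we have $a_0=\sigma^2$, $a_1=\lambda^2\sigma^2$ and $a_2=\kappa^2\lambda^2\sigma^2$.

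\section{Time-Discretisation of Hypo-Elliptic SDEs}\label{sec:scheme}

We use the locally Gaussian scheme of \cite{GY,IBG}, extended to $m$ layers as proposed in the last section of \cite{IBG}. For a step $\Delta\le1$, its mean and standardised residual are
\[
\mu^k_\Delta(x,\theta)=\sum_{j=0}^{k+1}\frac{\Delta^j}{j!}\cL_\theta^jx^k,\qquad
z_\Delta(x,y,\theta)=S_\Delta^{-1}\bigl(y-\mu_\Delta(x,\theta)\bigr),\qquad
S_\Delta=\diag\bigl(\Delta^{k+1/2}I_{N_k}\bigr)_{k}.
\]
The scheme gives the residual the centred Gaussian density $\phi_\theta=\phi_\theta(x;\cdot)$, whose covariance $\Sigma(x,\theta)$ has blocks
\[
\Sigma^{kl}=\frac{J_{k,0}\,a\,J_{l,0}^\top}{k!\,l!\,(k+l+1)},\qquad 0\le k,l\le m .
\]
Note that $\Sigma$ does not depend on $\beta_0$.

Let $D_\Delta$ be the diagonal matrix equal to $\Delta^{1/2-k}$ on the block $\beta_k$ and to $1$ on the block $\sigma$. Let $K(x,\theta)$ have blocks
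\[
K^{kl}=\frac{J_{k,l}\,\partial_{\beta_l}b_l}{(k-l+1)!}\quad(k\ge l),\qquad K^{kl}=0\quad(k<l).
\]
With $\Psi_j=\Sigma^{-1}(\partial_{\sigma_j}\Sigma)\Sigma^{-1}$, the leading part of the score of the scheme is $D_\Delta g$, where
\[
g(x,z,\theta)=\Bigl(K^\top\Sigma^{-1}z,\ \bigl(\tfrac12\tr[\Psi_j(zz^\top-\Sigma)]\bigr)_j\Bigr).
\]
Under $\phi_\theta$, the vector $g$ has mean zero and covariance
\[
\Gamma(x,\theta)=\diag\bigl(K^\top\Sigma^{-1}K,\ \Gamma_\sigma\bigr),\qquad
(\Gamma_\sigma)_{jj'}=\tfrac12\tr\bigl(\Psi_j\,\partial_{\sigma_{j'}}\Sigma\bigr).
\]

\begin{proposition}\label{prop:scheme}
Under (C1) and (C2), we have $\Sigma\ge w^{-1}I$ and
\begin{equation}\label{eq:dmu}
S_\Delta^{-1}\,\partial_\theta\mu_\Delta\,D_\Delta^{-1}=[K,0]+O\bigl(\Delta^{1/2}w(x)\bigr).
\end{equation}
If $m\le2$, then $\Gamma$ is block diagonal. Its block for $\beta_k$ is $\Gamma_k=c_k(\partial_{\beta_k}b_k)^\top a_k^{-1}\partial_{\beta_k}b_k$, with $(c_0,c_1,c_2)=(1,12,720)$.
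\end{proposition}

The proof is in Appendix~\ref{app:props}.

\section{Parameter Inference at Arbitrary Observation Times}\label{sec:main}

\subsection{Sampling Design and Estimator}

For each $n$ we observe $X$ at times $0=t_0<t_1<\dots<t_n$, which may depend on $n$. Put
\[
\Delta_i=t_i-t_{i-1},\qquad x_i=X_{t_{i-1}},\qquad \delta_iX=X_{t_i}-X_{t_{i-1}},\qquad D_i=D_{\Delta_i}.
\]
The estimator uses the gaps in a set $\cJ_n\subset\{1,\dots,n\}$, and sums over $i$ run over $\cJ_n$. If all gaps are short, one uses all of them; otherwise one discards the long ones. The \emph{design} consists of the times and of $\cJ_n$. It may be random, provided that it is independent of $B$ and that its law does not depend on $\theta$. We require:
\begin{itemize}
\item[(D)] $\varepsilon_n:=\max_{i\in\cJ_n}\Delta_i\to0$ and $T_n:=\sum_i\Delta_i\to\infty$, in probability.
\end{itemize}
The rate matrix, the information and the normalised information are
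\[
R_n=\Bigl(\sum_iD_i^2\Bigr)^{1/2},\qquad \cI_n(\theta)=\sum_iD_i\Gamma(x_i,\theta)D_i,\qquad Q_n(\theta)=R_n^{-1}\cI_n(\theta)R_n^{-1}.
\]
Thus $R_n$ equals $r_k=(\sum_i\Delta_i^{1-2k})^{1/2}$ on the block $\beta_k$ and $r_\sigma=|\cJ_n|^{1/2}$ on the block $\sigma$.

We remove the bias of the Gaussian score by subtracting its conditional mean, as in Bibby and S{\o}rensen \cite{BS}. Fix a smooth, compactly supported $\chi:\R^N\to[0,1]$ that equals $1$ near the origin. Define
\[
\bar g^{(\infty)}_\Delta(x,\theta)=\int\chi(y-x)\,g\bigl(x,z_\Delta(x,y,\theta),\theta\bigr)\,p^\theta_\Delta(x,y)\,dy .
\]
Replacing $P_\Delta^\theta$ by $\sum_l\Delta^l\cL^l_\theta/l!$ turns this into a formal series $\sum_{j\ge2}\Delta^{j/2}\bar g_j(x,\theta)$ with explicit coefficients (Lemma~\ref{lem:mom}). For an integer $p\ge1$, let $\bar g^{(p)}_\Delta$ be the sum of the terms with $j<2p$. In particular, $\bar g^{(1)}_\Delta=0$. The estimating function of order $p\in\{1,2,\dots,\infty\}$ is
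\[
G_n(\theta)=\sum_iD_i\Bigl\{\chi(\delta_iX)\,g\bigl(x_i,z_{\Delta_i}(x_i,X_{t_i},\theta),\theta\bigr)-\bar g^{(p)}_{\Delta_i}(x_i,\theta)\Bigr\}.
\]
To select a root, let $\tilde\theta_n$ minimise over $\Theta$ the least squares contrast
\[
U_n(\theta)=\frac1{T_n}\sum_i\Bigl\{\Delta_i\bigl(|b|^2+|a|^2\bigr)(x_i,\theta)-2b(x_i,\theta)\cdot\delta_iX-2(\delta_iX^0)^\top a(x_i,\theta)\,\delta_iX^0\Bigr\},
\]
where $|a|$ is the Frobenius norm. Our estimator is any measurable choice of
\begin{equation}\label{eq:est}
\hat\theta_n\in\operatorname*{argmin}_{\theta\in\Theta}\ \bigl\{|R_n^{-1}G_n(\theta)|+|\theta-\tilde\theta_n|\bigr\}.
\end{equation}
Both criteria are continuous in $\theta$, so the minima exist.

\subsection{Asymptotic Results}

The remaining conditions on the model are the following.
\begin{itemize}
\item[(C3)] Under $\tp$ the process is ergodic: it has an invariant law $\nu$, and $T^{-1}\int_0^TF(X_t)\,dt\to\nu(F)$ in probability for every bounded measurable $F$. Moreover, $\sup_t\E|X_t|^q<\infty$ for all $q$.
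\item[(C4)] If $b(\cdot,\theta)=b(\cdot,\tp)$ and $a(\cdot,\theta)=a(\cdot,\tp)$ hold $\nu$-almost everywhere, then $\theta=\tp$.
\end{itemize}
These are the assumptions of \cite{IBG}. We state identifiability through $a$ rather than $V$, since only $a$ enters the law of $X$. For the information we use one of two conditions.
\begin{itemize}
\item[(N)] The smallest eigenvalue of $Q_n=Q_n(\tp)$ is bounded away from zero in probability.
\item[(L)] There are deterministic positive diagonal matrices $\rho_n$ such that $\rho_n^{-1}R_n$ is tight and $\rho_n^{-1}\cI_n\rho_n^{-1}\Rightarrow Q$, where $Q$ is almost surely positive definite.
\end{itemize}
Condition (L) implies (N). The matrix $Q$ may be random.

\begin{theorem}[Consistency and asymptotic normality]\label{thm:clt}
Assume (C1)--(C4), (D) and (N). Let $p=\infty$, or let $p<\infty$ and $\sum_i\Delta_i^{2p}\to0$ in probability. Then $\hat\theta_n\to\tp$ in probability, and
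\[
Q_n(\hat\theta_n)^{1/2}R_n(\hat\theta_n-\tp)\Rightarrow Z .
\]
Under (L) we also have $\rho_n(\hat\theta_n-\tp)\Rightarrow Q^{-1/2}Z$.
\end{theorem}

Condition (N) can be checked from the design. Call the intervals $[j,j+1)$, $j=0,1,\dots$, \emph{cells}. For a block $\iota\in\{0,\dots,m,\sigma\}$, let $\pi_\iota$ be the probability measure on the times $t_{i-1}$, $i\in\cJ_n$, with masses $\Delta_i^{1-2k}/r_k^2$ if $\iota=k$, and $1/r_\sigma^2$ if $\iota=\sigma$. We call $\pi_\iota$ \emph{diffuse} if the largest mass of a cell tends to zero in probability. Under (D), $\pi_0$ is always diffuse. Put $\bar\Gamma=\int\Gamma(x,\tp)\,\nu(dx)$, and define $\bar\Gamma_\iota$ in the same way.

\begin{proposition}\label{prop:design}
Assume (C1)--(C3) and (D), and let $\bar\Gamma$ be positive definite.
\begin{itemize}
\item[(a)] If every $\pi_\iota$ is diffuse, then (N) holds. If in addition $m\le2$ or the gaps are equal, then $Q_n\to\bar\Gamma$ in probability.
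\item[(b)] For deterministic designs, (N) holds provided that, for every $\iota$ and every fixed $J$, the $\pi_\iota$-mass of the $J$ heaviest cells has upper limit less than $1$.
\end{itemize}
\end{proposition}

\begin{remark}
Take $m=2$ and a constant step $\Delta_n$. Then $\bar\Gamma$ is the precision matrix of \cite[Theorem 2]{IBG}, and $R_n$ consists of the four rates in that theorem. With $p=1$, Theorem~\ref{thm:clt} gives the same limit law under the same condition $n\Delta_n^2\to0$, for our variant of their estimator. Finite $p$ covers the range of \cite{IB} with closed-form equations. For $p=\infty$, only $\Delta_n\to0$ and $n\Delta_n\to\infty$ remain. The price is that $\bar g^{(\infty)}$ must in general be computed numerically.
\end{remark}

\begin{remark}
If $n$ gaps with mean $h$ are all used, Jensen's inequality gives $r_k^2\ge nh^{1-2k}$ for $k\ge1$, with equality only for equal gaps. Equidistant sampling therefore has the slowest rates for the smooth layers.
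\end{remark}

A lower bound involves parameters near $\tp$, and for it we add a condition on them.
\begin{itemize}
\item[(C5)] For every $q$, we have $\sup_{t\le1}\E_\theta[\,|X_t|^q\mid X_0=x]\le w(x)$, uniformly for $\theta$ near $\tp$.
\end{itemize}
This holds for coefficients of linear growth. It also holds for \eqref{eq:gle} with $\kappa>0$ and a confining polynomial potential, by It\^o's formula applied to powers of the energy.

\begin{theorem}[Efficiency]\label{thm:lamn}
Assume (C1)--(C5) and (D).
\begin{itemize}
\item[(a)] Let $u_n$ be a tight sequence of functions of the design, and put $\theta_n=\tp+R_n^{-1}u_n$. Then, with $G_n$ of order $\infty$,
\[
\sum_i\log\frac{p^{\theta_n}_{\Delta_i}}{p^{\tp}_{\Delta_i}}(x_i,X_{t_i})=u_n^\top R_n^{-1}G_n(\tp)-\tfrac12u_n^\top Q_nu_n+o_P(1).
\]
\item[(b)] Assume also (L). Suppose that $\cJ_n=\{i:\Delta_i\le\varepsilon_n'\}$ for some $\varepsilon_n'\to0$, and that $T_n/t_n\to1$ in probability. Let $\ell\ge0$ be bounded and continuous, with symmetric convex sublevel sets. Then every estimator $\check\theta_n$ based on the whole sample satisfies
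\[
\lim_{c\to\infty}\liminf_{n\to\infty}\ \sup_{|u|\le c}\E_{\tp+\rho_n^{-1}u}\,\ell\bigl(\rho_n(\check\theta_n-\tp)-u\bigr)\ \ge\ \E\,\ell(Q^{-1/2}Z).
\]
For the estimator of Theorem~\ref{thm:clt}, the supremum converges to the right-hand side for every $c$.
\end{itemize}
\end{theorem}

Proposition~\ref{prop:design} is proved in Appendix~\ref{app:props}, and the two theorems in Appendix~\ref{app:main}.

\subsection{Case Study -- Poisson Sampling}

Let $\Delta_i=h_nE_i$, where the $E_i$ are independent standard exponential variables. Let $\tau_1<\tau_2<\cdots$ be the points of a unit Poisson process, and let $Y_1,Y_2,\dots$ be an independent i.i.d.\ sequence with law $\nu$. Define the $1/3$-stable random matrix
\[
\mathcal W=\sum_{j\ge1}\tau_j^{-3}\,\Gamma_2(Y_j,\tp).
\]

\begin{corollary}\label{cor:poisson}
Let $m=2$ and $p=\infty$. Assume (C1)--(C4), and let $\bar\Gamma$ be positive definite.
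\begin{itemize}
\item[(a)] If $h_n\to0$, $nh_n\to\infty$ and $\cJ_n=\{i:\Delta_i\le h_n^{1/2}\}$, then
\[
\begin{bmatrix}
(n/h_n)^{3/2}\,(\hat\beta_{2,n}-\beta_2^\dagger)\\[2pt]
\sqrt{n\log n/h_n}\,(\hat\beta_{1,n}-\beta_1^\dagger)\\[2pt]
\sqrt{nh_n}\,(\hat\beta_{0,n}-\beta_0^\dagger)\\[2pt]
\sqrt n\,(\hat\sigma_n-\sigma^\dagger)
\end{bmatrix}
\Rightarrow\diag\bigl(\mathcal W,\bar\Gamma_1,\bar\Gamma_0,\bar\Gamma_\sigma\bigr)^{-1/2}Z .
\]
Under (C5), this limit is optimal in the sense of Theorem~\ref{thm:lamn}(b).
\item[(b)] If $h_n=h$ is fixed and $\cJ_n=\{i:\Delta_i\le1/\log n\}$, the first two components have the same joint limit.
\end{itemize}
\end{corollary}

Compared with equidistant sampling of the same size and mean gap, the rate for $\beta_2$ improves by a factor $n$, and the rate for $\beta_1$ by a factor $\sqrt{\log n}$. In case (a), nothing is lost for $(\beta_0,\sigma)$.

\subsection{Case Study -- One Dominant Gap}

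One might hope that studentising by $\cI_n$ works for every design that satisfies (D). This is false. Consider
\[
dX^0_t=-X^0_t\,dt+dB_t,\qquad dX^1_t=\bigl(X^0_t-(1+\beta'')X^1_t+\beta'+(\beta'')^2\bigr)\,dt,\qquad X_0=0,
\]
with $\theta=\beta_1=(\beta',\beta'')\in[-\frac12,\frac12]^2$ and $\tp=0$. Conditions (C1)--(C5) hold, and $\bar\Gamma$ is positive definite. Take $\Delta_1=n^{-9/2}$ and $\Delta_i=n^{-1/2}$ for $i\ge2$, and use all gaps.

\begin{proposition}\label{prop:counter}
There are three sequences $\theta_{n,j}\to\tp$, $j=-1,0,1$, with the following property. For no estimator $\check\theta_n$ is the Wald statistic $(\check\theta_n-\theta_{n,j})^\top\cI_n(\theta_{n,j})(\check\theta_n-\theta_{n,j})$ tight under $\theta_{n,j}$ for all three values of $j$.
\end{proposition}

The first gap confines $\theta$ to a very thin neighbourhood of a parabola, which no ellipsoid can follow. The proofs for both case studies are in Appendix~\ref{app:case}.

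\section{Conclusions and Future Directions}\label{sec:end}

The central limit theorem of \cite{IBG} extends to any number of layers and to arbitrary observation times with non-degenerate information. No step-size condition is needed, and the resulting rates and limit laws are optimal under (C5). Several questions remain. We have not removed (C5) from the lower bound. When long gaps fill a positive fraction of the time, our estimator discards them, and we make no efficiency claim. Observation times that depend on the process, and partial observations at irregular times, are not covered.

\appendix

\section{Preliminaries}\label{app:pre}

\subsection{Notation}

We argue conditionally on the design, with constants that do not depend on it. A limit that holds along every deterministic sequence of designs satisfying (D) holds uniformly as $\varepsilon_n\to0$ and $T_n\to\infty$. It therefore extends to random designs. We may assume $\varepsilon_n<1$, so that all diagonal entries of $R_n$ are at least $T_n^{1/2}$. Put
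\[
A_i=R_n^{-1}D_i,\qquad \alpha_i^2=r_\sigma^{-2}+\sum_{k=0}^m r_k^{-2}\Delta_i^{1-2k}.
\]
Then $\sum_iA_i^2=I$, $\|A_i\|\le\alpha_i$ and $\sum_i\alpha_i^2=m+2$.

We write $\E_i$ for expectation given $\cF_{t_{i-1}}$, where $(\cF_t)$ is the filtration of $B$. A quantity is $O_*(c_i)$ if it is bounded by $c_iW_i$, where $W_i$ does not depend on $\theta$ and each moment of $W_i$ is bounded uniformly in $i$ and $n$.

Let $\chi_i=\chi(\delta_iX)$ and $z_i=z_{\Delta_i}(x_i,X_{t_i},\tp)$. Define
\[
\xi_i^k=\Delta_i^{-k-1/2}(J_{k,0}V)(x_i)\int_{t_{i-1}}^{t_i}\frac{(t_i-s)^k}{k!}\,dB_s,\qquad
\zeta_i=g(x_i,\xi_i,\tp),\qquad M_n=\sum_iA_i\zeta_i .
\]
Given $\cF_{t_{i-1}}$, the vector $\xi_i$ is $N(0,\Sigma(x_i))$. Hence $M_n$ is a martingale sum with predictable variation $Q_n=\sum_iA_i\Gamma(x_i)A_i$. Both $M_n$ and $Q_n$ are tight.

\subsection{Auxiliary Results}

We first need an interior estimate whose constant is polynomial in the size of the coefficients. The proof is a version of Kohn's commutator argument \cite{Koh} that uses only differential operators, in the spirit of \cite{Vil}. Let $\mathbb B_\rho$ be the ball of radius $\rho$ in $\R\times\R^N$.

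\begin{lemma}\label{lem:int}
Let $\cP=\pm\partial_t+\frac12a:\partial_0^2+\sum_kb_k\cdot\partial_k+c$ have smooth real coefficients on $\mathbb B_1$, which may depend on $t$. Suppose that $b_k$ does not depend on the layers below $k-1$. Let $l\ge1$ and $\Lambda\ge2$. Assume that the coefficients have $C^{l+3}$ norm at most $\Lambda$, that $a\ge\Lambda^{-1}I$, and that $J_kJ_k^\top\ge\Lambda^{-1}I$ for $k\ge1$. If $u\in L^1(\mathbb B_1)$ and $\cP u\in C^{l+3}(\mathbb B_1)$, then
\[
\|u\|_{H^l(\mathbb B_{1/2})}\le\Lambda^q\bigl(\|u\|_{L^1(\mathbb B_1)}+\|\cP u\|_{H^l(\mathbb B_1)}\bigr),
\]
where $q$ depends only on $l$ and the dimensions.
\end{lemma}

\begin{proof}
By H\"ormander's theorem \cite{Hor}, $\cP u\in H^s_{\rm loc}$ implies $u\in H^s_{\rm loc}$. Thus $u\in H^{l+3}_{\rm loc}$, which justifies the computations below. Here $\|\cdot\|$ is the $L^2$ norm, $\nabla$ includes $\partial_t$, and both $\lesssim$ and $O(\cdot)$ hide a power of $\Lambda$. After changing $b_0$, write $\cP=Y+\frac12\partial_0\cdot a\partial_0+c$ with $Y=\pm\partial_t+\sum_kb_k\cdot\partial_k$. For compactly supported $v$, integration by parts gives
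\begin{equation}\label{eq:energy}
\|\partial_0v\|^2\lesssim|\langle\cP v,v\rangle|+\|v\|^2 .
\end{equation}

\emph{Step 1.} Let $v$ have compact support and satisfy $\|v\|_{H^1}+\|\cP v\|_{H^1}\le1$. Put $e=\|v\|+\|\cP v\|$. Call a quantity \emph{small} if it is $\lesssim e^\kappa$ for some $\kappa>0$ depending only on $m$. We claim that $\|v\|_{H^1}$ is small.

By \eqref{eq:energy}, $\|\partial_0v\|$ is small. For a coordinate derivative $\partial$, applying \eqref{eq:energy} to $\partial v$ gives $\|\partial_0\partial v\|^2\lesssim\|\partial v\|(1+\|\partial_0\nabla v\|)$. Summing over $\partial$ yields the first bound below, and the second then follows:
\begin{equation}\label{eq:second}
\|\partial_0\nabla v\|\lesssim1,\qquad\|\partial_0\partial v\|^2\lesssim\|\partial v\| .
\end{equation}
In particular $\|\partial_0^2v\|$ is small, and hence so is $\|Yv\|$.

Suppose that $\|\partial v\|$ is small, and let $U=[\partial,Y]$. Integrating by parts and commuting vector fields,
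\[
\|Uv\|^2=\langle\partial Yv,Uv\rangle-\langle Y\partial v,Uv\rangle=2\langle UYv,\partial v\rangle+O(\|Yv\|+\|\partial v\|).
\]
Now $Yv=\cP v-cv-\partial_0\cdot F$, where $F=\frac12a\partial_0v$ satisfies $\|F\|_{H^1}\lesssim1$. Moving $\partial_0$ onto $\partial v$ gives
\[
|\langle UYv,\partial v\rangle|\lesssim\|\partial v\|+\|\partial_0\partial v\|.
\]
By \eqref{eq:second}, $\|Uv\|$ is small.

The commutator $[\partial_{k-1},Y]$ equals $J_k^\top\partial_k$ plus a combination of $\partial_0,\dots,\partial_{k-1}$. By induction on $k$, every $\|\partial_kv\|$ is small. So is $\|\partial_tv\|$, because $\|Yv\|$ is small. This proves the claim.

\emph{Step 2.} Let $\frac12\le\rho<\rho'\le\frac34$ and $\rho''=(\rho+\rho')/2$. From now on $\lesssim$ also hides a power of $(\rho'-\rho)^{-1}$. Put $\mathcal N_j=\|u\|_{H^j(\mathbb B_{\rho'})}+\|\cP u\|_{H^j(\mathbb B_1)}$.

For a cut-off $\psi$ and $|\alpha|\le j\le l$, the difference $\cP(\psi\partial^\alpha u)-\psi\partial^\alpha\cP u$ is a combination of the terms $\partial^\gamma u$ and $\partial_0\partial^\gamma u$ with $|\gamma|\le j$. Apply \eqref{eq:energy} to $\psi\partial^\alpha u$, sum over $\alpha$, and absorb the terms $\|\psi\partial_0\partial^\gamma u\|$ into the left side. This gives $\|\partial_0u\|_{H^j(\mathbb B_{\rho''})}\lesssim\mathcal N_j$.

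Next apply Step 1 to a multiple of $\psi\partial^\alpha u$, with $|\alpha|\le l-1$ and $\psi$ supported in $\mathbb B_{\rho''}$. We obtain
\[
\|u\|_{H^l(\mathbb B_\rho)}\lesssim\mathcal N_{l-1}^\kappa\mathcal N_l^{1-\kappa}.
\]
On $\mathbb B_{\rho'}$ we have the interpolation inequality $\|u\|_{H^{l-1}}\le\eta\|u\|_{H^l}+C\eta^{-q}\|u\|_{L^1}$ for $0<\eta<1$. Together with Young's inequality, it gives
\[
\|u\|_{H^l(\mathbb B_\rho)}\le\tfrac12\|u\|_{H^l(\mathbb B_{\rho'})}+\Bigl(\frac{\Lambda}{\rho'-\rho}\Bigr)^{q}\bigl(\|u\|_{L^1(\mathbb B_1)}+\|\cP u\|_{H^l(\mathbb B_1)}\bigr).
\]
Iterate along radii increasing from $\frac12$ to $\frac34$, with increments in geometric progression of ratio $\lambda\in(2^{-1/q},1)$. The resulting series converges, and the lemma follows.
\end{proof}

The weights in our sums are far from uniform in time, so the ergodic theorem is not enough. The next lemma supplies mixing and a weighted law of large numbers of Blum--Hanson type \cite{BH}.

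\begin{lemma}\label{lem:mix}
Assume (C1)--(C3).
\begin{itemize}
\item[(a)] The quantity $\gamma(L):=\sup_t\E\|P_L(X_t,\cdot)-\nu\|_{TV}$ decreases to zero as $L\to\infty$. In particular, the law of $X_t$ tends to $\nu$ in total variation.
\item[(b)] Let $F$ be measurable with polynomial growth. There is a function $\omega$, with $\omega(\eta)\to0$ as $\eta\to0$, such that
\[
\E\Bigl|\sum_ic_i\bigl(F(X_{s_i})-\nu(F)\bigr)\Bigr|\le\omega(\eta)
\]
for all deterministic times $s_i$ and weights $c_i$ with $\sum_i|c_i|\le1$ and $\max_j\sum_{s_i\in[j,j+1)}|c_i|\le\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use the following theorem of Pich\'or and Rudnicki \cite{PR}. If a stochastic semigroup of integral operators on $L^1$ has a unique invariant density, and this density is positive almost everywhere, then every density converges to it in $L^1$.

The transition laws have densities, and hence so does $\nu$. Let $H$ be the set where the density of $\nu$ is positive. By invariance, $P_t(x,H)=1$ for almost every $x\in H$. So the semigroup acts on $L^1(H)$, and $\PP(X_t\in H)$ is non-decreasing for $t>0$. Its limit is $1$ by (C3).

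Suppose that there were a second invariant density on $H$. The positive and negative parts of the difference of the two densities would also be invariant. There would then be a set $H'\subset H$ with $0<\nu(H')<1$ such that $H'$ and $H\setminus H'$ are both absorbing, up to null sets. The time average of $1_{H'}(X_t)$ would have a limit with values in $\{0,1\}$, contradicting (C3).

The theorem therefore applies. It shows that the law of $X_t$ tends to $\nu$ in total variation, and that so does $P_t(x,\cdot)$ for $\nu$-almost every $x$. By the Markov property, for $s<L$ and all $t$,
\[
\E\|P_L(X_t,\cdot)-\nu\|_{TV}\le\E\|P_{L-s}(X_{t+s},\cdot)-\nu\|_{TV}\le2\|\mathrm{Law}(X_s)-\nu\|_{TV}+\int\|P_{L-s}(x,\cdot)-\nu\|_{TV}\,\nu(dx).
\]
Let $L\to\infty$ and then $s\to\infty$.

(b) For bounded $F$, expand the second moment of the sum. Pairs of times at distance less than $L$ contribute $O((L+1)\eta)$, and the other pairs contribute $O(\gamma(L))$. Take $L=\eta^{-1/2}$. The general case follows by truncation, using the moments in (C3); the law $\nu$ inherits these moments by (a).
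\end{proof}

\begin{lemma}\label{lem:mom}
Assume (C1)--(C3).
\begin{itemize}
\item[(a)] We have $z_i=\xi_i+O_*(\Delta_i^{1/2})$ and $1-\chi_i=O_*(\Delta_i)$.
\item[(b)] For each monomial $\pi$ of degree at most $2$, $\E_i[\chi_i\pi(z_i)]=\E_i\pi(\xi_i)+O_*(\Delta_i)$.
\item[(c)] The formal series of $\bar g^{(\infty)}_\Delta$ starts at order $\Delta$. For $p<\infty$, $(\bar g^{(\infty)}_{\Delta_i}-\bar g^{(p)}_{\Delta_i})(x_i,\tp)=O_*(\Delta_i^p)$.
\item[(d)] For $p\le\infty$ and $\theta$ near $\tp$, $\bar g^{(p)}_{\Delta_i}(x_i,\theta)-\bar g^{(p)}_{\Delta_i}(x_i,\tp)=O_*(\Delta_i|\theta-\tp|)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the residual.} For $j\le k$, the function $\cL^jx^k$ depends only on the layers $k-j,\dots,m$, and its Jacobian in the layer $k-j$ is $J_{k,k-j}$. So $X^k$ is $k$ times differentiable in time, with $k$-th derivative $(\cL^kx^k)(X_t)$. For $X_0=x$, the formulas of Taylor and It\^o give
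\begin{equation}\label{eq:IT}
X^k_\Delta-\mu^k_\Delta=\int_0^\Delta\frac{(\Delta-s)^k}{k!}\Bigl\{(J_{k,0}V)(X_s)\,dB_s+\bigl[(\cL^{k+1}x^k)(X_s)-(\cL^{k+1}x^k)(x)\bigr]ds\Bigr\}.
\end{equation}
By (C3), $X_t-X_s$ is $O(|t-s|^{1/2})$ in every $L^q$ for $|t-s|\le1$. Part (a) follows.

\emph{Step 2: the Taylor remainder of the semigroup.} Fix $x$, and let $\psi(y)=\chi(y-x)(y-x)^\gamma$ with $|\gamma|\le2$. For an integer $J$, Dynkin's formula gives
\[
u^\theta(t,y):=P_t^\theta\psi(y)-\sum_{j<J}\frac{t^j}{j!}\cL_\theta^j\psi(y)=\int_0^t\frac{(t-s)^{J-1}}{(J-1)!}P_s^\theta\cL_\theta^J\psi(y)\,ds .
\]
Thus $|u^\theta|\le t^Jw(x)$. Set $u^\theta=0$ for $t<0$.

The function $P^\theta_t\psi$ solves the backward equation in the sense of distributions. Indeed, it is the bounded limit of the classical solutions obtained by cutting off the coefficients outside large balls. Hence
\[
(\partial_t-\cL_\theta)u^\theta=F^\theta:=\frac{t_+^{J-1}}{(J-1)!}\,\cL_\theta^J\psi .
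\]
Fix $M$ and take $J$ large. Lemma~\ref{lem:int} and Sobolev's embedding bound all derivatives of $u^\theta$ of order at most $M+2$ by $w(x)w(y)$, for $t\le1$. Since $u^\theta$ vanishes for $t\le0$, its spatial derivatives of order at most $2$ are bounded by $t^Mw(x)w(y)$. Consequently
\[
(\partial_t-\cL_\tp)(u^\theta-u^\tp)=(\cL_\theta-\cL_\tp)u^\theta+F^\theta-F^\tp
\]
is bounded by $|\theta-\tp|\,t^Mw(x)w(y)$. It\^o's formula under $\tp$ now gives
\begin{equation}\label{eq:lip}
|u^\theta-u^\tp|(\Delta,x)\le|\theta-\tp|\,\Delta^Mw(x)\int_0^\Delta P_s^\tp w(x)\,ds .
\end{equation}
At $(\Delta_i,x_i)$, the right side is $O_*(\Delta_i^M|\theta-\tp|)$, by Jensen's inequality and (C3). No moment bound under $\theta\ne\tp$ has been used.

\emph{Step 3: the expansion.} Let $\pi$ be a monomial of degree at most $2$. The expectation
\[
\E_\theta\bigl[\chi(X_\Delta-x)\,\pi(z_\Delta(x,X_\Delta,\theta))\mid X_0=x\bigr]
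\]
is a finite sum of terms $\Delta^{j/2}c(x,\theta)P_\Delta^\theta\psi(x)$. Here $j\ge-4m-2$ has the parity of $\deg\pi$, and $c$ and $\partial_\theta c$ have polynomial growth. By Step 2, it has an expansion in powers $\Delta^{j/2}$ of that parity, to any order. At $(\Delta_i,x_i)$, the remainder at order $\Delta^p$ is $O_*(\Delta_i^p)$, and it differs from its value at $\tp$ by $O_*(\Delta_i^p|\theta-\tp|)$.

The coefficients of the expansion depend only on the derivatives of $b$ and $V$ at $x$. To identify them, we may multiply each of $b_0,\dots,b_m,V$ by a cut-off in the variables on which it depends. Then \eqref{eq:IT} shows that the residual has mean $O(\Delta^{3/2})$ and that its second moments tend to $\Sigma(x,\theta)$. The factor $\chi$ changes these moments by less than any power of $\Delta$. By parity, the expansion therefore consists of $\int\pi\phi_\theta$ followed by terms of order at least $\Delta$.

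This gives (b). Parts (c) and (d) follow because $g$ is a quadratic polynomial in $z$ with $\int g\phi_\theta=0$.
\end{proof}

\section{Proofs of Propositions \ref{prop:scheme} and \ref{prop:design}}\label{app:props}

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
By the equivalence of norms on polynomials of degree $m$,
\[
v^\top\Sigma v=\int_0^1\Bigl|\sum_k\frac{s^k}{k!}V^\top J_{k,0}^\top v^k\Bigr|^2ds\ge c\sum_k(v^k)^\top a_kv^k .
\]
So $\Sigma\ge w^{-1}I$ by (C1).

Let $l\le k$. The function $\cL^jx^k$ does not involve $\beta_l$ for $j\le k-l$, and $\partial_{\beta_l}\cL^{k-l+1}x^k=J_{k,l}\partial_{\beta_l}b_l$. This gives the block $K^{kl}$ in \eqref{eq:dmu}, with error $O(\Delta w)$. For $l>k$ we have $\partial_{\beta_l}\mu^k_\Delta=O(\Delta w)$, so the corresponding block is $O(\Delta^{l-k}w)$. Finally, $\sigma$ enters $\mu^k_\Delta$ only through the term of order $\Delta^{k+1}$. This proves \eqref{eq:dmu}.

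For $m=2$, consider the linear map
\[
z\mapsto\bigl(z^0,\ z^1-\tfrac12J_1z^0,\ z^2-\tfrac12J_2z^1+\tfrac1{12}J_2J_1z^0\bigr).
\]
The polynomials $1$, $s-\frac12$ and $\frac12s^2-\frac12s+\frac1{12}$ are orthogonal on $[0,1]$, with squared norms $1$, $\frac1{12}$ and $\frac1{720}$. So the map turns the covariance $\Sigma$ into $\diag(a_k/c_k)$. Direct substitution shows that it sends $K$ to $\diag(\partial_{\beta_k}b_k)$. For $m=1$, omit the last component.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:design}]
(a) Lemma~\ref{lem:mix}(b) gives $Q_n-\sum_iA_i\bar\Gamma A_i\to0$ in probability. The sum is at least $\lambda_{\min}(\bar\Gamma)I$. It equals $\bar\Gamma$ when $\bar\Gamma$ is block diagonal or when the $A_i$ are multiples of the identity.

(b) The matrix $K$ is $\diag(\partial_{\beta_k}b_k)$ multiplied on the left by a unipotent triangular matrix of polynomial growth. Hence $\Gamma$ dominates the block diagonal matrix with blocks $F_k=w^{-1}(\partial_{\beta_k}b_k)^\top\partial_{\beta_k}b_k$ and $F_\sigma=\Gamma_\sigma$. Each $\nu(F_\iota)$ is positive definite, since a null vector would give one for $\bar\Gamma$. It is enough to bound $\int F_\iota(X_t)\,\pi_\iota(dt)$ from below.

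Fix $J$. For large $n$, the mass outside the $J$ heaviest cells is at least some $c>0$. Scale $\pi_\iota$ down in each cell of mass above $c/J$, so that this mass becomes $c/J$. The remaining total mass is at least $c$: either $J$ cells have mass $c/J$, or all cells beyond the $J$ heaviest are unchanged. No cell now has a share above $1/J$. By Lemma~\ref{lem:mix}(b),
\[
\int F_\iota(X_t)\,\pi_\iota(dt)\ge\frac c2\,\nu(F_\iota)
\]
with probability $1-O(\omega(1/J))$. Since $J$ is arbitrary, (N) follows.
\end{proof}

\section{Proofs of Main Results}\label{app:main}

The three lemmas stated in this section are proved in Appendix~\ref{app:tech}.

\subsection{Proof of Theorem \ref{thm:clt}}

\emph{Step 1: the preliminary estimator.} We have $\delta_iX=\Delta_ib(x_i)$ and $\delta_iX^0(\delta_iX^0)^\top=\Delta_ia(x_i)$, up to martingale differences of size $O_*(\Delta_i^{1/2})$ and errors $O_*(\Delta_i^{3/2})$. By Burkholder's inequality, the martingale part of $U_n$ and its $\theta$-gradient are $O(T_n^{-1/2})$ in every $L^q$. By Sobolev's embedding, this part tends to zero uniformly in $\theta$.

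Apply Lemma~\ref{lem:mix}(b), with weights $\Delta_i/T_n$, to the main part of $U_n$, which has a tight Lipschitz constant in $\theta$. We find that, uniformly on $\Theta$ and in probability,
\[
U_n(\theta)-U_n(\tp)\to\int\bigl(|b(x,\theta)-b(x,\tp)|^2+|a(x,\theta)-a(x,\tp)|^2\bigr)\,\nu(dx).
\]
By (C4), $\tilde\theta_n\to\tp$ in probability.

\emph{Step 2: linearisation.} The next expansion needs no preliminary rate of convergence.

\begin{lemma}\label{lem:lin}
Assume (C1)--(C3) and (D), and let $p$ be as in Theorem~\ref{thm:clt}. Let $\theta_n$ be any random sequence that tends to $\tp$ in probability, and put $u=R_n(\theta_n-\tp)$. Then
\[
R_n^{-1}G_n(\theta_n)=M_n-Q_nu+o_P(1+|u|)+e_n,
\]
where $e_n=O_P(|u|^2/r_\sigma)$ vanishes outside the block $\sigma$.
\end{lemma}

By (N) and Lemma~\ref{lem:lin}, the criterion in \eqref{eq:est} is $o_P(1)$ at the point $\tp+R_n^{-1}Q_n^{-1}M_n$. It is therefore $o_P(1)$ at $\hat\theta_n$. Thus $\hat\theta_n$ is consistent, and $R_n^{-1}G_n(\hat\theta_n)=o_P(1)$.

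Apply the lemma to $\hat\theta_n$, and write $u=(u_\beta,u_\sigma)$. The matrix $Q_n$ has no entries linking $\beta$ and $\sigma$. So the $\beta$-rows give $|u_\beta|\le O_P(1)+o_P(|u_\sigma|)$. Consistency gives $u_\sigma=o_P(r_\sigma)$. Hence $u=o_P(r_\sigma)$ and $e_n=o_P(|u|)$. We obtain $Q_nu=M_n+o_P(1+|u|)$, and therefore
\begin{equation}\label{eq:rep}
R_n(\hat\theta_n-\tp)=Q_n^{-1}M_n+o_P(1).
\end{equation}

\emph{Step 3: mixed normality.} The following result uses neither a Lindeberg condition nor convergence of $Q_n$.

\begin{lemma}\label{lem:mn}
Assume (C1)--(C3). For every deterministic sequence of designs satisfying (D), every vector $v$ and every symmetric matrix $\Xi$,
\[
\E\,e^{\ii v\cdot M_n+\ii\tr(\Xi Q_n)}-\E\,e^{-v^\top Q_nv/2+\ii\tr(\Xi Q_n)}\to0 .
\]
\end{lemma}

Let $C_n$ be any tight sequence of functions of the design. Conditioning on the design, we deduce from Lemma~\ref{lem:mn} that
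\begin{equation}\label{eq:joint}
(M_n,Q_n,C_n)\Rightarrow(Q_\infty^{1/2}Z,Q_\infty,C_\infty)
\end{equation}
along every subsequence on which $(Q_n,C_n)\Rightarrow(Q_\infty,C_\infty)$. Under (N), $Q_\infty$ is invertible. Also $Q_n(\hat\theta_n)-Q_n=O_P(|\hat\theta_n-\tp|)$. The first limit in Theorem~\ref{thm:clt} now follows from \eqref{eq:rep} and \eqref{eq:joint}.

Under (L), take $C_n=\rho_n^{-1}R_n$. Then $C_\infty Q_\infty C_\infty$ has the law of $Q$, so $C_\infty$ is invertible. The limit of $\rho_n(\hat\theta_n-\tp)$ is $C_\infty^{-1}Q_\infty^{-1/2}Z$, which has the law of $Q^{-1/2}Z$. \qed

\subsection{Proof of Theorem \ref{thm:lamn}}

Let $\bar\mu$ be defined like $\mu$, with $b\cdot\nabla$ in place of $\cL$. Since $\cL^jx^k=(b\cdot\nabla)^jx^k$ for $j\le k$, we have $S_\Delta^{-1}(\mu_\Delta-\bar\mu_\Delta)=O(\Delta^{1/2}w)$. The proof of \eqref{eq:dmu} applies to $\bar\mu$ as well.

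Let $f_\theta=f_\theta(\Delta,x;\cdot)$ be the density of $S_\Delta^{-1}(X_\Delta-\bar\mu_\Delta(x,\theta))$ under $\theta$, given $X_0=x$. The variable $S_\Delta^{-1}(X_\Delta-\bar\mu_\Delta(x,\tp))$ then has density
\[
q_\theta=f_\theta(\cdot-\bar d),\qquad \bar d=S_\Delta^{-1}\bigl(\bar\mu_\Delta(x,\theta)-\bar\mu_\Delta(x,\tp)\bigr).
\]

\begin{lemma}\label{lem:llt}
Assume (C1), (C2) and (C5). Let $\Delta\le1$ and let $\theta=\tp+\delta$ be near $\tp$. Then $\sup_z|f_\theta-\phi_\theta|\le\Delta^{1/2}w(x)$. Moreover, with $v=D_\Delta\delta$,
\[
\Bigl\|\sqrt{q_\theta}-\sqrt{q_\tp}-\tfrac12\,v\cdot g(x,\cdot,\tp)\sqrt{q_\tp}\Bigr\|_{L^2}\le|v|\bigl\{\epsilon(\Delta,x)+w(x)(|v|+|\delta|)\bigr\},
\]
where $\epsilon(\Delta,x)\le w(x)$, and $\epsilon(\Delta,x)\to0$ locally uniformly in $x$ as $\Delta\to0$.
\end{lemma}

\emph{Part (a).} We may take the design deterministic and $u_n$ bounded. By Lemma~\ref{lem:lin}, $R_n^{-1}G_n(\tp)=M_n+o_P(1)$. Put $v_i=A_iu_n$, so that $|v_i|\le C\alpha_i$. Let $(1+y_i)^2$, with $y_i\ge-1$, be the $i$-th likelihood ratio. We must show that
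\begin{equation}\label{eq:laq}
\sum_i\Bigl\{2\log(1+y_i)-v_i\cdot\zeta_i+\tfrac12v_i^\top\Gamma(x_i)v_i\Bigr\}=o_P(1).
\end{equation}

Fix $\eta>0$. At most $(m+2)/\eta^2$ indices have $\alpha_i>\eta$. For each of them, the first assertion of Lemma~\ref{lem:llt} lets us replace both densities by Gaussian ones. Their covariances differ by $o_P(1)$, and their means by $[K,0]v_i+o_P(1)$. The $\sigma$-block of $v_i$ tends to zero. By Lemma~\ref{lem:mom}(a), the corresponding term of \eqref{eq:laq} is therefore $o_P(1)$.

Now restrict the sums to the indices with $\alpha_i\le\eta$. By Lemmas~\ref{lem:llt} and~\ref{lem:mom}(a),
\[
y_i=\tfrac12v_i\cdot\zeta_i+e_i,\qquad
\E_iy_i=-\tfrac12\bigl\|\sqrt{q_{\theta_n}}-\sqrt{q_\tp}\bigr\|_{L^2}^2=-\tfrac18v_i^\top\Gamma(x_i)v_i+e_i',
\]
where $(\E e_i^2)^{1/2}\le\alpha_i(o(1)+C\eta)$ and $\E|e_i'|\le\alpha_i^2(o(1)+C\eta)$. The variables $e_i-\E_ie_i$ are orthogonal, and $\sum\alpha_i^4\le C\eta^2$. Hence
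\[
\sum y_i\approx\tfrac12\sum v_i\cdot\zeta_i-\tfrac18\sum v_i^\top\Gamma(x_i)v_i,\qquad
\sum y_i^2\approx\tfrac14\sum v_i^\top\Gamma(x_i)v_i,\qquad\max|y_i|\approx0 .
\]
Here $\approx$ means that the difference tends to zero in probability as $n\to\infty$ and then $\eta\to0$. Since $2\log(1+y)=2y-y^2+O(|y|^3)$, we obtain \eqref{eq:laq}.

\emph{Part (b).} Enlarge the experiment by adding observation times that cut each discarded gap into pieces with lengths in $(\varepsilon_n'/2,\varepsilon_n']$. The new pieces add at most $(2/\varepsilon_n')^{2k}(t_n-T_n)$ to $r_k^2$, whereas $r_k^2\ge(\varepsilon_n')^{-2k}T_n$. The same bounds hold for $r_\sigma^2$, with $2k$ replaced by $1$. So the new pieces multiply $R_n$ by $I+o_P(1)$, and they change $M_n$ and $Q_n$ by $o_P(1)$.

Apply (a) to all gaps of the enlarged design, and put $C_n=\rho_n^{-1}R_n$. For bounded $u_n$, the log-likelihood ratio at $\tp+\rho_n^{-1}u_n$ is
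\[
u_n^\top C_nM_n-\tfrac12u_n^\top C_nQ_nC_nu_n+o_P(1).
\]
By \eqref{eq:joint}, $(C_nM_n,C_nQ_nC_n)\Rightarrow(Q^{1/2}Z,Q)$. This is local asymptotic mixed normality. For experiments with this property, the inequality in (b) is the local asymptotic minimax theorem; see \cite{Jeg} and \cite[Chapter 7]{Hop}. It applies in particular to estimators that ignore the added observations.

Finally, \eqref{eq:rep} gives $\rho_n(\hat\theta_n-\tp)=(C_nQ_nC_n)^{-1}C_nM_n+o_P(1)$. By Le Cam's third lemma, for every convergent sequence $u_n$,
\[
\rho_n(\hat\theta_n-\tp)-u_n\Rightarrow Q^{-1/2}Z\qquad\text{under }\tp+\rho_n^{-1}u_n .
\]
This proves the last assertion. \qed

\section{Proofs of Technical Results}\label{app:tech}

\subsection{Proof of Lemma \ref{lem:lin}}

Write $\theta=\theta_n$, $\delta=\theta-\tp$, $v_i=D_i\delta=A_iu$ and $\tau=\varepsilon_n^{1/2}+|\delta|$. Errors of size $O_*(\tau|v_i|)$ or $O_*(\Delta_i|\delta|)$ in the $i$-th bracket of $G_n$ contribute $o_P(|u|)$ to $R_n^{-1}G_n$. Indeed,
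\[
\sum_i\alpha_i|v_i|\le C|u|,\qquad\sum_i\alpha_i\Delta_i|\delta|\le C(\varepsilon_nT_n)^{1/2}|\delta|\le C\varepsilon_n^{1/2}|u| .
\]
We call such errors negligible.

Put $d_i=z_i-z_{\Delta_i}(x_i,X_{t_i},\theta)$. Recall that $\Sigma$ does not depend on $\beta_0$, and note that $|\delta_{\beta_k}|\le\Delta_i^{1/2}|v_i|$ for $k\ge1$. With \eqref{eq:dmu}, this gives
\begin{equation}\label{eq:shift}
d_i=[K,0]v_i+O_*(\tau|v_i|),\qquad\Sigma(x_i,\theta)-\Sigma(x_i,\tp)=\sum_j\delta_{\sigma_j}\partial_{\sigma_j}\Sigma+O_*(\tau|v_i|).
\end{equation}
For deterministic $\vartheta$, let $c_i(\vartheta)=\E_i[\chi_ig(x_i,z_i,\vartheta)]$ and $\eta_i(\vartheta)=\chi_ig(x_i,z_i,\vartheta)-c_i(\vartheta)$. The $i$-th bracket of $G_n(\theta)$ equals
\[
\eta_i(\theta)+\bigl[c_i(\theta)-\bar g^{(p)}_{\Delta_i}(x_i,\theta)\bigr]+\chi_i\bigl[g(x_i,z_i-d_i,\theta)-g(x_i,z_i,\theta)\bigr].
\]

\emph{First term.} By Burkholder's inequality, $\sum_iA_i\partial_\vartheta\eta_i(\vartheta)$ is bounded in every $L^q$. By Morrey's inequality, $\vartheta\mapsto\sum_iA_i\eta_i(\vartheta)$ has a tight H\"older seminorm near $\tp$. Also, $\eta_i(\tp)-\zeta_i$ is a martingale difference of size $O_*(\Delta_i^{1/2})$. Hence $\sum_iA_i\eta_i(\theta)=M_n+o_P(1)$.

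\emph{Second term.} We have $c_i(\tp)=\bar g^{(\infty)}_{\Delta_i}(x_i,\tp)$. So at $\tp$ this term vanishes if $p=\infty$. If $p<\infty$, it contributes $O_P((\sum_i\Delta_i^{2p})^{1/2})=o_P(1)$ at $\tp$, by Lemma~\ref{lem:mom}(c) and the Cauchy--Schwarz inequality.

By Lemma~\ref{lem:mom}(b) and (d), its change from $\tp$ to $\theta$ is $\int g(x_i,z,\theta)\phi_\tp(z)\,dz$, up to a negligible error. The $\beta$-block of this integral is zero. Its entry for $\sigma_j$ is
\[
\tfrac12\tr\bigl[\Psi_j(x_i,\theta)\bigl(\Sigma(x_i,\tp)-\Sigma(x_i,\theta)\bigr)\bigr].
\]
By \eqref{eq:shift}, the $\sigma$-block is thus $-\Gamma_\sigma(x_i)\delta_\sigma$, up to a negligible error. Summing gives the $\sigma$-block of $-Q_nu$.

\emph{Third term.} Its $\beta$-block is $-\chi_i(K^\top\Sigma^{-1})(x_i,\theta)d_i$. By \eqref{eq:shift} and Lemma~\ref{lem:mom}(a), summing gives the $\beta$-block of $-Q_nu$, up to $o_P(|u|)$.

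Its entry for $\sigma_j$ is $\chi_i(\frac12d_i-z_i)^\top\Psi_j(x_i,\theta)d_i$. The part quadratic in $d_i$ contributes $O_P(|u|^2/r_\sigma)$; this is $e_n$. The linear part equals $-\xi_i^\top\Psi_j[K,0]A_iu$, with coefficients at $(x_i,\tp)$, up to a negligible error. The martingale sum $\sum_i\xi_i^\top\Psi_j[K,0]A_i$ is bounded in $L^2$. So the linear part contributes $O_P(|u|/r_\sigma)+o_P(|u|)=o_P(|u|)$. \qed

\subsection{Proof of Lemma \ref{lem:mn}}

The randomness of $Q_n$ comes from a bounded number of cells. Near such a cell, the martingale is asymptotically orthogonal to $B$, as in the stable limit theorems of \cite[Section IX.7]{JS}. Distant cells are separated by mixing.

\emph{Step 1: reduction to a product.} Multiply $\zeta_i$ by a continuous, compactly supported function of $x_i$ with values in $[0,1]$, equal to $1$ on a large ball. By (C3), this changes $M_n$ in $L^2$ and $Q_n$ in $L^1$ by amounts that are small uniformly in $n$. We may therefore assume that $\Gamma$ is bounded and continuous, and that the conditional moments of $\zeta_i$ are bounded.

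Write $v\cdot A_i\zeta_i=\lambda_i+\lambda_i'$, where $\lambda_i$ comes from the block $\beta$ and $\lambda_i'$ from the block $\sigma$. Given $\cF_{t_{i-1}}$, the variable $\lambda_i$ is Gaussian and of size $O(\alpha_i)$. The variable $\lambda_i'$ is centred, uncorrelated with $\lambda_i$, and of size $O(1/r_\sigma)$. Expanding $e^{\ii\lambda_i'}$ to second order, and using $1/r_\sigma\le\alpha_i$, we get
\[
\varphi_i:=\E_ie^{\ii v\cdot A_i\zeta_i}=e^{-\E_i\lambda_i^2/2}-\tfrac12\E_i(\lambda_i')^2+O(\alpha_i^2/r_\sigma)
=\exp\bigl\{-\tfrac12v^\top A_i\Gamma(x_i)A_iv+O(\alpha_i^2/r_\sigma)\bigr\}.
\]
Put $\cE_i=e^{\ii v\cdot A_i\zeta_i}/\varphi_i$. Then $\E_i\cE_i=1$, and all products of distinct $\cE_i$ are bounded by one constant. Let
\[
F=\exp\bigl\{\ii\tr(\Xi Q_n)-\tfrac12v^\top Q_nv\bigr\}.
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\E\Bigl[F\Bigl(\prod_i\cE_i-1\Bigr)\Bigr]\to0 .
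\end{equation}

\emph{Step 2: heavy cells and windows.} Fix $\eta>0$. Call a cell \emph{heavy} if the sum of $\alpha_i^2$ over the $t_{i-1}$ in it exceeds $\eta$. There are at most $(m+2)/\eta$ heavy cells. In the exponent of $F$, replace $\Gamma(x_i)$ by $\nu(\Gamma)$ whenever $t_{i-1}$ is not in a heavy cell. By Lemma~\ref{lem:mix}(b), this changes $F$ by $O(\omega(\eta))$ in $L^1$.

We bound the upper limit in \eqref{eq:goal} along a subsequence on which the number of heavy cells is constant. We may also assume that their positions and mutual distances are each either constant or divergent. The heavy cells then form clusters of bounded length, at diverging distances from each other.

Fix $L$. Enclose each cluster in a \emph{window} $W=[s_W,s_W']$ of bounded length, whose endpoints are not interior to any gap of $\cJ_n$. If the cluster stays in a bounded region, take $s_W=0$. Otherwise, let the window start between $L$ and $L+1$ time units before the cluster. For large $n$ the windows are disjoint.

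The modified $F$ is a constant of modulus at most $1$ times $\prod_WF_W$. Here $|F_W|\le1$, and $F_W$ depends only on the path in the cluster. Let $\cE_W$ be the product of the $\cE_i$ over the gaps in $W$.

\emph{Step 3: one window.} We claim that, for every $x$,
\begin{equation}\label{eq:window}
\E[F_W(\cE_W-1)\mid X_{s_W}=x]\to0 .
\end{equation}
Shift the window to start at time $0$, and realise the process started from $x$ on one Wiener space over a fixed interval $[0,L']$. The entries of $\Gamma(X_t)$, $t\le L'$, form a compact subset of $L^2$. The exponent of $F_W$ lies in a fixed multiple of its closed absolutely convex hull, which is also compact. This exponent has non-positive real part. So the variables $F_W$ stay in a compact subset of $L^2$.

It is thus enough to show that $\cE_W-1\to0$ weakly in $L^2$. This sequence is bounded and centred. By martingale representation, it suffices to test it against $H=\theta_s\cdot(B_t-B_s)$, where $s<t$ and $\theta_s$ is a bounded $\cF_s$-measurable vector. Write
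\[
\cE_W-1=\sum_i\Bigl(\prod_{j<i}\cE_j\Bigr)(\cE_i-1),
\]
with indices restricted to the window. The $i$-th term correlates only with the increment of the martingale $\E[H\mid\cF_\cdot]$ over the $i$-th gap. The gaps containing $s$ or $t$ contribute $O(\varepsilon_n^{1/2})$. Each gap inside $[s,t]$ contributes at most
\[
C\,\E\bigl|\E_i[\cE_i\,\delta_iB]\bigr|\le C\,\E\bigl|\E_i[(v\cdot A_i\zeta_i)\,\delta_iB]\bigr|+C\alpha_i^2\Delta_i^{1/2}.
\]

We now compute the remaining covariance. The $\sigma$-block of $\zeta_i$ is an even functional of the noise, so it is uncorrelated with $\delta_iB$. Next,
\[
\E_i[\xi_i^k\,\delta_iB^\top]=\frac{\Delta_i^{1/2}J_{k,0}V}{(k+1)!}=\Delta_i^{1/2}\,\Sigma^{k0}a^{-1}V .
\]
So only the layer $0$ of $\Sigma^{-1}\xi_i$ is correlated with $\delta_iB$. Since $K^{0l}=0$ for $l\ge1$, only the $\beta_0$-block of $\zeta_i$ is correlated with $\delta_iB$. On that block $A_i=(\Delta_i/T_n)^{1/2}$. Altogether,
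\[
|\E[(\cE_W-1)H]|\le C\bigl(L'T_n^{-1/2}+\varepsilon_n^{1/2}\bigr)\to0,
\]
which proves \eqref{eq:window}.

\emph{Step 4: joining the windows.} Either $s_W=0$, or the law of $X_{s_W}$ tends to $\nu$ in total variation. By bounded convergence, \eqref{eq:window} therefore also holds in $L^1$ with $x=X_{s_W}$.

By Lemma~\ref{lem:mix}(a) and the choice of $s_W$, the variable $\E[F_W\mid\cF_{s_W}]$ is within $\gamma(L)$ in $L^1$ of a constant $c_W$ with $|c_W|\le1$. Hence
\[
\E\bigl|\E[F_W\cE_W\mid\cF_{s_W}]-c_W\bigr|\le\gamma(L)+o(1).
\]
Condition successively, from the last window to the first. The factors $\cE_i$ outside the windows have conditional mean $1$. We find that both $\E[\prod_WF_W\prod_i\cE_i]$ and $\E\prod_WF_W$ lie within $C\eta^{-1}(\gamma(L)+o(1))$ of $\prod_Wc_W$.

The upper limit of the modulus in \eqref{eq:goal} is therefore at most $C\omega(\eta)+C\eta^{-1}\gamma(L)$. Let $L\to\infty$ and then $\eta\to0$. \qed

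\subsection{Proof of Lemma \ref{lem:llt}}

We study the forward equation at the natural scale of the chain, a scale also used in \cite{DM}. Time $t$ ranges over a bounded interval, to which (C5) extends by the Markov property. Every $O(\cdot)$ below hides a factor $w(x)w(z)$ and is uniform for $\theta$ near $\tp$.

\emph{Step 1: the rescaled generator.} The layer $\bar\mu^l_t$ agrees with the flow of $\dot y=b(y)$ up to an error $O(t^{l+2})$. Since $b_k$ depends only on the layers $l\ge k-1$, we have
\begin{equation}\label{eq:flow}
b_k(\bar\mu_t)-\partial_t\bar\mu^k_t=O(t^{k+1}).
\end{equation}
In the time variable $\log t$, the process $\mathcal Z_t=S_t^{-1}(X_t-\bar\mu_t)$ has generator
\[
\cA_\theta=\tfrac12a(\bar\mu_t+S_tz):\partial_0^2+\sum_k\Bigl\{t^{1/2-k}\bigl(b_k(\bar\mu_t+S_tz)-\partial_t\bar\mu_t^k\bigr)-(k+\tfrac12)z^k\Bigr\}\cdot\partial_k .
\]
By \eqref{eq:flow}, the first term in braces equals
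\[
\sum_{l\ge\max(k-1,0)}t^{l-k+1}\int_0^1\frac{\partial b_k}{\partial x^l}(\bar\mu_t+sS_tz)\,ds\;z^l+O(t^{3/2}).
\]
So the coefficients of $\cA_\theta$ differ by $O(t^{1/2})$ from those of
\[
\cA^0_\theta=\tfrac12a(x):\partial_0^2+\sum_{k\ge1}J_k(x)z^{k-1}\cdot\partial_k-\sum_k(k+\tfrac12)z^k\cdot\partial_k .
\]
The coefficients of $\partial_{\beta_0}\cA_\theta$ are $O(t)$. Indeed, the sum displayed above carries a factor $t$ when $k=0$, and elsewhere $\beta_0$ enters only through $\bar\mu_t=x+O(t)$. These bounds persist under derivatives in $\log t$ and $z$, and under the $\theta$-derivatives allowed by (C2).

The Gaussian process with layers $J_{k,0}V\int_0^t(t-s)^k\,dB_s/k!$, rescaled by $S_t^{-1}$, has generator $\cA_\theta^0$ and density $\phi_\theta$ at all times. Hence $(\cA^0_\theta)^*\phi_\theta=0$.

\emph{Step 2: inverting the forward operator.} For $\kappa>0$, let $\cS_\kappa$ be the class of families $F(t,z)$ such that
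\[
|(t\partial_t)^j\partial_z^\alpha F|\le t^\kappa w(x)(1+|z|)^{-M}\qquad\text{for all }j,\alpha,M .
\]
Let $U_{s,t}^*$ carry densities of $\mathcal Z_s$ to densities of $\mathcal Z_t$, and put
\[
\cU_\theta F(t)=\int_0^tU^*_{s,t}F(s)\,\frac{ds}s .
\]
By Dynkin's formula, $(t\partial_t-\cA_\theta^*)\cU_\theta F=F$ in the sense of distributions. We claim that $\cU_\theta$ maps $\cS_\kappa$ into itself, with bounds uniform in $\theta$.

Condition on $\mathcal Z_s=z$, and let $\tilde X=X-\bar\mu$. By (C5), all layers of $\tilde X_t$ are $O(t^{1/2})$ in every $L^q$, for $t\ge s$. Suppose that the layers $l\ge k-1$ are $O(t^{k-1/2})$. For $l\ge k$, equation \eqref{eq:flow} and H\"older's inequality then give $\partial_t\tilde X^l_t=O(t^{k-1/2})$. Also $\tilde X_s^l=s^{l+1/2}z^l$. So these layers are $O(t^{k+1/2})$. By induction,
\[
\E\bigl[\,|\mathcal Z_t|^M\mid \mathcal Z_s=z\bigr]\le w(x)w(z),\qquad\text{and therefore}\qquad\int(1+|z|)^M|\cU_\theta F(t,z)|\,dz\le t^\kappa w(x).
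\]
The operator $\cA_\theta^*-t\partial_t$ has diffusion matrix $a(\bar\mu_t+S_tz)$ and coupling matrices $-J_k(\bar\mu_t+S_tz)$. It satisfies the hypotheses of Lemma~\ref{lem:int} on the unit ball about $(\log t,z)$, with $\Lambda=w(x)w(z)$. That lemma turns the weighted $L^1$ bounds into the claim.

Next, let $F$ be smooth and rapidly decreasing in $z$, together with its derivatives. For $\psi\in C_c^\infty$, the function $(s,z)\mapsto\E[\psi(\mathcal Z_t)\mid \mathcal Z_s=z]$ is a bounded solution of the backward equation. Pairing it with $F$ gives Duhamel's formula
\begin{equation}\label{eq:duh}
F(t)=U_{s,t}^*F(s)+\int_s^tU^*_{r,t}\bigl[(r\partial_r-\cA_\theta^*)F\bigr](r)\,\frac{dr}r .
\end{equation}
Letting $s\to0$, we see that $\cU_\theta$ is the two-sided inverse of $t\partial_t-\cA^*_\theta$ on $\cS_\kappa$. Consequently
\begin{equation}\label{eq:res}
\cU_{\theta'}-\cU_\theta=\cU_{\theta'}(\cA_{\theta'}-\cA_\theta)^*\cU_\theta .
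\end{equation}

\emph{Step 3: the density.} Apply \eqref{eq:duh} to $F=\phi_\theta$. As $s\to0$ we have $\bar\mu_s+S_sz\to x$, so $U^*_{s,t}\phi_\theta\to f_\theta$ weakly. Thus
\[
f_\theta=\phi_\theta+H_\theta,\qquad H_\theta=\cU_\theta F_\theta,\qquad F_\theta=(\cA_\theta-\cA_\theta^0)^*\phi_\theta\in\cS_{1/2}.
\]
This proves the first assertion of the lemma. By \eqref{eq:res}, the map $\theta\mapsto H_\theta\in\cS_{1/2}$ is Lipschitz, and then differentiable, with
\[
\partial_\theta H_\theta=\cU_\theta\bigl[\partial_\theta F_\theta+(\partial_\theta\cA_\theta)^*H_\theta\bigr].
\]
By \eqref{eq:res} again, this derivative is Lipschitz in $\theta$ with values in $\cS_{1/2}$. Neither $\phi_\theta$ nor $\cA^0_\theta$ depends on $\beta_0$. Hence $\partial_{\beta_0}f_\theta=\cU_\theta(\partial_{\beta_0}\cA_\theta)^*f_\theta$, which is bounded and Lipschitz in $\theta$ with values in $\cS_1$.

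\emph{Step 4: square roots.} We use Glaeser's inequality \cite{Gla} in the following form. If $\varphi\ge0$ on $[-c,c]$ and $\varphi'$ has Lipschitz constant $\Lambda$, then
\[
\varphi'(0)^2\le2\varphi(0)\max\bigl\{\Lambda,\ |\varphi'(0)|/c\bigr\}.
\]
To see this, let $s=-2\varphi(0)/\varphi'(0)$. If $|s|>c$, the second term of the maximum suffices. Otherwise, use $0\le\varphi(s)\le\varphi(0)+s\varphi'(0)+\Lambda s^2/2$.

Let $\partial$ be a coordinate derivative in $(\theta,z)$. With Step 3, the inequality gives, for every $M$,
\[
\frac{(\partial f_\theta)^2}{f_\theta}\le w(x)(1+|z|)^{-M},\qquad\frac{|\partial_{\beta_0}f_\theta|^2}{t\,f_\theta}\le w(x)(1+|z|)^{-M}.
\]
In particular, $\sqrt{f_\theta}$ is Lipschitz in $(\theta,z)$. For $(x,z)$ in a compact set, $f_\theta$ tends to $\phi_\theta>0$ as $t\to0$, together with its first derivatives. On such a set the second ratio is $O(t)$.

Put $e_\theta=\sqrt{f_\theta}-\sqrt{\phi_\theta}$ and $t=\Delta$. By dominated convergence, the $L^2(dz)$ norms of
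\[
\partial e_\theta,\qquad\Delta^{-1/2}\partial_{\beta_0}e_\theta,\qquad g(x,\cdot,\tp)\,e_\tp
\]
are at most $\epsilon(\Delta,x)$, uniformly in $\theta$, for a function $\epsilon$ as in the statement.

Now $|\bar d|\le w(x)|v|$ and $|\delta_{\beta_0}|\le\Delta^{-1/2}|v|$, and the other blocks of $\delta$ are at most $|v|$. After enlarging $\epsilon$, we obtain
\[
\|e_\theta(\cdot-\bar d)-e_\tp\|_{L^2}\le\epsilon(\Delta,x)|v| .
\]
So it suffices to prove the second assertion with $q_\theta$ and $q_\tp$ replaced by $\phi_\theta(\cdot-\bar d)$ and $\phi_\tp$. For Gaussian densities it follows from Taylor's formula in the mean and the covariance. The increments of these two quantities are given by \eqref{eq:shift}, which holds for $\bar\mu$ as well, and the second-order remainder is at most $w(x)|v|^2$. \qed

\section{Proofs for the Case Studies}\label{app:case}

\subsection{Proof of Corollary \ref{cor:poisson}}

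By Chebyshev's inequality, $T_n$ and $|\cJ_n|$ are equivalent in probability to their means, which tend to infinity. So (D) holds. In case (a) we have $T_n\sim t_n\sim nh_n$ and $|\cJ_n|\sim n$. By Proposition~\ref{prop:scheme}, $\cI_n$ is block diagonal, and we verify (L) block by block.

\emph{The blocks $0$, $1$ and $\sigma$.} Split the indices into $J$ consecutive groups of nearly equal size. For fixed $J$, in probability, each group lasts for a time $\sim nh_n/J\to\infty$ and contains a fraction $\sim1/J$ of $\cJ_n$. It also contributes $\sim n\log n/(Jh_n)$ to $r_1^2$. This is the weak law for variables with tail $\PP(1/E_i>y)\sim1/y$; the discarded indices contribute only $O(n\log\log n/h_n)$ in mean.

With high probability a cell meets at most two groups. Since $J$ is arbitrary, $\pi_1$ and $\pi_\sigma$ are diffuse, as is $\pi_0$. By Lemma~\ref{lem:mix}(b), the corresponding blocks of $Q_n$ tend to $\bar\Gamma_0$, $\bar\Gamma_1$ and $\bar\Gamma_\sigma$.

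\emph{The block $2$.} This block of $\cI_n$, multiplied by $(h_n/n)^3$, equals $\sum_i(nE_i)^{-3}\Gamma_2(x_i)$. The terms with $nE_i>L$ have total expected norm at most
\[
Cn\int_{L/n}^\infty(ny)^{-3}\,dy=O(L^{-2}).
\]
For fixed $J$, the $J$ smallest values of $nE_i$ converge in law to $(\tau_1,\dots,\tau_J)$. Their indices are distinct and uniformly distributed. By the preceding paragraph, the corresponding times move away from each other and from $0$, in probability. By Lemma~\ref{lem:mix}(a), the conditional law of the corresponding states $x_i$, given the design, tends to $\nu^{\otimes J}$.

The sum therefore converges in law to $\mathcal W$. Likewise, $(h_n/n)^3r_2^2\Rightarrow\sum_j\tau_j^{-3}$. Finally, $J^{-1}\sum_{j\le J}\Gamma_2(Y_j)\to\bar\Gamma_2$ almost surely, so the matrices $\Gamma_2(Y_j)$ have no common null vector. Hence $\mathcal W$ is almost surely positive definite.

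Thus (L) holds, and the corollary follows from Theorems~\ref{thm:clt} and~\ref{thm:lamn}(b). \qed

\subsection{Proof of Proposition \ref{prop:counter}}

Let $\rho=n^{-3/4}$, so that $\Delta_1=\rho^6$. Put $\theta_{n,j}=(-j^2\rho^2,j\rho)$, and let $\PP_j$ be the law of the sample under $\theta_{n,j}$.

The drift vanishes at the origin under each $\theta_{n,j}$. So $\bar\mu_{\Delta_1}(0,\theta_{n,j})=0$, and $\Sigma$ is the same for all $j$. By Lemma~\ref{lem:llt}, the likelihood ratio of the first transition tends to $1$ under $\PP_0$. For the gaps $i\ge2$ we have $r_1\sim1/\rho$. By Theorem~\ref{thm:lamn}(a), applied with $\cJ_n=\{2,\dots,n\}$, their log-likelihood ratio is tight under $\PP_0$. Hence $\PP_0$ is contiguous with respect to $\PP_{1}$ and $\PP_{-1}$.

The first gap contributes $12\rho^{-6}(1,2j\rho)^\top(1,2j\rho)$ to $\cI_n(\theta_{n,j})$. If the $j$-th Wald statistic is tight under $\PP_j$, then
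\[
\Lambda_j:=(\check\beta'_n+j^2\rho^2)+2j\rho(\check\beta''_n-j\rho)=O_P(\rho^3)
\]
under $\PP_j$, and by contiguity also under $\PP_0$. But $\Lambda_1+\Lambda_{-1}-2\Lambda_0=-2\rho^2$, so this cannot hold for all three values of $j$. \qed

\end{document}
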